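# A short proof of the percolation characterizations of coarse embeddability and $L^1$-compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Recke characterized coarse embeddability of a graph into Hilbert space, and its $L^1$-compression exponent, by the decay of connection probabilities in percolations with large marginals. We give short, self-contained proofs of these theorems and of their refinement to arbitrary compression functions. The proofs use no theory of kernels, no measured walls and no point processes. Our embedding is given by a formula that respects symmetries, so it also answers their question about the equivariant $L^1$-compression exponent.

## 1. Statements and background

Let $G=(V,E)$ be a connected, locally finite graph with at least one edge. Let $d$ be its graph metric and fix $o\in V$. A *percolation* is a random set of *open* edges, with an arbitrary law. Its *clusters* are the components of the open subgraph, and $\tau(u,v)$ is the probability that $u$ and $v$ lie in the same cluster. In a *$p$-percolation*, each edge is open with probability greater than $p$. All function spaces are real.

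A map $f$ from $V$ to a Hilbert space is a *coarse embedding* if
$$\rho_1(d(u,v))\le\|f(u)-f(v)\|\le\rho_2(d(u,v))$$
for some nondecreasing $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ with $\rho_1(r)\to\infty$.

**Theorem A** ([1, Theorem 1.1]). *$G$ embeds coarsely into a Hilbert space if and only if, for every $p<1$, there is a $p$-percolation with $\sup_{d(u,v)>r}\tau(u,v)\to0$ as $r\to\infty$.*

For a function $\rho:\{1,2,\dots\}\to(0,\infty)$, consider two conditions.

- $(\mathrm E_\rho)$: There are a Lipschitz map $f$ from $V$ to an $L^1$-space and a constant $c>0$ with $\|f(u)-f(v)\|_1\ge c\,\rho(d(u,v))$ for all $u\ne v$.
- $(\mathrm P_\rho)$: There is $C>0$ such that, for every $p<1$, there are a $p$-percolation and $\beta,\gamma>0$ with $\beta/\gamma\le C$ and
$$e^{-\beta d(u,v)}\le\tau(u,v)\le e^{-\gamma\rho(d(u,v))}\qquad\text{for all }u\ne v.$$

The *$L^1$-compression exponent* $\alpha_1^*(G)$ is the supremum of the $\alpha\in[0,1]$ for which $(\mathrm E_\rho)$ holds with $\rho(r)=r^\alpha$. The value $\alpha=0$ always qualifies, via $v\mapsto\delta_v\in\ell^1(V)$.

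**Theorem B** ([1, Theorem 1.3]). *$\alpha_1^*(G)$ is the supremum of the $\alpha\in[0,1]$ for which $(\mathrm P_\rho)$ holds with $\rho(r)=r^\alpha$.*

**Theorem C** ([1, Theorem 4.3]). *For every $\rho$, conditions $(\mathrm E_\rho)$ and $(\mathrm P_\rho)$ are equivalent.*

Theorems A and B are the main theorems of [1], and Theorem C refines Theorem B. (In [1], $\rho$ may take the value $\infty$. If it does so at a distance occurring in $G$, both conditions trivially fail.)

### The known proof

The only previous proof I know is that of Mukherjee and Recke [1], which builds on their work on invariant percolation [2]. It passes through positive definite, conditionally negative definite and measure definite kernels. It relies on three results of Robertson and Steger [3]:

- a measure definite kernel is represented by a regular measure on a space of walls;
- measure definite kernels are closed under pointwise limits;
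- the square root of a conditionally negative definite kernel is measure definite.

### What is new

We replace each of the four implications in Theorems A and B by a direct construction.

| Implication | Proof in [1] | Proof here |
|---|---|---|
| Hilbert embedding ⇒ percolation | Invariant measure on half-spaces, limit over finite sets, wall measure, Poisson process | Round one Gaussian projection |
| Percolation ⇒ Hilbert embedding | Positive definiteness of $\tau$, kernel criterion for coarse embeddability | Toss a coin for each cluster |
| $L^1$ embedding ⇒ percolation | Cut cone, closure under limits, wall measure, Poisson process | Sample one level set for each integer |
| Percolation ⇒ $L^1$ embedding | Measure definiteness of $1-\tau$ on finite sets, then two limits of kernels | The same coins, with other weights |

Theorems A and B need no compactness argument. Theorem C needs one weakly convergent subsequence of measures on $\{0,1\}^V$. No result of [1], [2] or [3] is used in these three proofs. Section 6 deduces the equivariant implication left open in [1, Section 5(B)].

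The individual devices are familiar. The rounded Gaussian projection is the hash function of Datar, Immorlica, Indyk and Mirrokni [4]. Random bits on the classes of a random partition appear in Charikar [5] and, for percolation, in Häggström [6]. Summing over scales is standard in coarse geometry [7], as is the description of $L^1$-distances by cuts [8]. From [1, 2] we keep the idea of deleting the boundaries of independent random sets, and the normalization $(1-\tau)/\gamma$.

## 2. Colouring the clusters

Let $K=\{0,1\}^V$. For $v\in V$ define a function on $K$ by
$$\varphi_v(x)=x_v-x_o .$$

Given a percolation, toss an independent fair $\{0,1\}$-coin for each cluster, and let $x_v$ be the coin of the cluster of $v$. (To do this measurably, enumerate $V$, toss a coin at every vertex, and let each cluster use the coin of its first vertex.) Let $m$ be **twice** the law of $x\in K$. Vertices in the same cluster get the same value, and vertices in different clusters get different values with probability $1/2$. Hence
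$$\int|\varphi_u-\varphi_v|\,dm=2\,\mathbb P(x_u\ne x_v)=1-\tau(u,v).\tag{1}$$

Now take a sequence of percolations, with associated $\tau_n$ and $m_n$, and weights $w_n>0$. Put $\mu=\sum_{n\ge1}w_nm_n$. Since $|\varphi_u-\varphi_v|$ takes only the values $0$ and $1$, equation (1) gives
$$\|\varphi_u-\varphi_v\|_{L^2(\mu)}^2=\|\varphi_u-\varphi_v\|_{L^1(\mu)}=\sum_{n\ge1}w_n\bigl(1-\tau_n(u,v)\bigr).\tag{2}$$
If these sums are finite, then every $\varphi_v$ lies in $L^1(\mu)\cap L^2(\mu)$, because $\varphi_o=0$. The map $v\mapsto\varphi_v$ will be the embedding in both Theorem A and Theorem B.

## 3. Proof of Theorem A

**From an embedding to percolations.** Let $f$ be a coarse embedding. As $V$ is countable, we may assume that $f=(f_i)_{i\ge1}$ takes values in $\ell^2$. Let $g_1,g_2,\dots$ be standard Gaussians and let $U$ be uniform on $[0,1]$, all independent. For $t>0$ put
$$X_v=t\sum_i g_if_i(v).$$
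Then $X_u-X_v$ is a centred Gaussian with standard deviation $t\|f(u)-f(v)\|$. Give $v$ the label $\lfloor X_v+U\rfloor$, and declare an edge open when its endpoints have the same label.

For real $a,b$ we have $\mathbb P(\lfloor a+U\rfloor\ne\lfloor b+U\rfloor)\le|a-b|$. So an edge $uv$ is closed with probability at most $\mathbb E|X_u-X_v|\le t\rho_2(1)$. Fix $t$ so small that this is less than $1-p$.

Labels are constant on clusters, and a Gaussian with standard deviation $\sigma$ has density at most $1/(2\sigma)$. Therefore
$$\tau(u,v)\le\mathbb P\bigl(|X_u-X_v|<1\bigr)\le\frac1{t\,\rho_1(d(u,v))},$$
which tends to $0$ uniformly as $d(u,v)\to\infty$.

**From percolations to an embedding.** For each $n\ge1$ choose a $(1-2^{-n})$-percolation and a number $R_n\ge n$ such that $\tau_n(u,v)\le1/2$ whenever $d(u,v)\ge R_n$. A union bound along a geodesic gives $1-\tau_n(u,v)\le2^{-n}d(u,v)$. So (2), with all $w_n=1$, gives
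$$\tfrac12\,\#\{n:R_n\le d(u,v)\}\le\|\varphi_u-\varphi_v\|_{L^2(\mu)}^2\le d(u,v).$$
The function $r\mapsto\#\{n:R_n\le r\}$ is finite, nondecreasing and unbounded. Thus $v\mapsto\varphi_v$ is a coarse embedding into $L^2(\mu)$. ∎

## 4. Proof of Theorem B

### From an embedding to percolations

We prove $(\mathrm E_\rho)\Rightarrow(\mathrm P_\rho)$ for every $\rho$. Let $f:V\to L^1(\nu)$ be as in $(\mathrm E_\rho)$, and rescale $f$ and $c$ so that $f$ is $1$-Lipschitz. Fix a real-valued representative $f_v$ of each $f(v)$.

We may assume that $\nu$ is a probability measure. Indeed, choose $a_v>0$ so that $h=\sum_va_v|f_v|$ has integral $1$. Replacing $\nu$ by $h\nu$ and $f_v$ by $f_v/h$, with $0/0=0$, preserves all distances.

For each $k\in\mathbb Z$, sample a point $y_k$ from $\nu$ and a uniform $T_k\in[k,k+1]$, all independently. Put
$$A_k=\{v\in V:f_v(y_k)>T_k\}.$$
Let $s_k(u,v)$ be the probability that $A_k$ *separates* $u$ and $v$, that is, contains exactly one of them. Given $y_k=y$, this probability is the length of the part of $[k,k+1]$ lying between $f_u(y)$ and $f_v(y)$. Integrating over $y$ and summing over $k$ gives
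$$\sum_{k\in\mathbb Z}s_k(u,v)=\|f_u-f_v\|_1.\tag{3}$$

Fix $0<\varepsilon<\min\{1-p,\,1/2\}$. Make each $k$ *active* with probability $\varepsilon$, independently of everything else. Declare an edge closed exactly when some active $A_k$ separates its endpoints.

If $u$ and $v$ lie in the same cluster, no active $A_k$ separates them. By independence and (3),
$$\tau(u,v)\le\prod_k\bigl(1-\varepsilon s_k(u,v)\bigr)\le e^{-\varepsilon\|f_u-f_v\|_1}\le e^{-c\varepsilon\rho(d(u,v))}.$$

Next fix a path of length $\ell$, and let $b_k$ be the probability that $A_k$ separates the endpoints of at least one of its edges. Since $f$ is $1$-Lipschitz, (3) and a union bound give $\sum_kb_k\le\ell$. By convexity, $(1-\varepsilon)^b\le1-\varepsilon b$ for $b\in[0,1]$. So the path is open with probability
$$\prod_k(1-\varepsilon b_k)\ge(1-\varepsilon)^{\sum_kb_k}\ge(1-\varepsilon)^\ell .$$

Applied to a single edge, this shows that we have a $p$-percolation. Applied to a geodesic, it gives $\tau(u,v)\ge(1-\varepsilon)^{d(u,v)}$. Thus $(\mathrm P_\rho)$ holds with
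$$\beta=-\log(1-\varepsilon)\le2\varepsilon,\qquad\gamma=c\varepsilon,\qquad C=2/c.$$

### From percolations to an embedding

Assume $(\mathrm P_\rho)$. For an edge $uv$ we have $p<\tau(u,v)\le e^{-\gamma\rho(1)}$, so $\gamma\to0$ as $p\to1$. We may therefore choose a sequence of these percolations with $\gamma_n\le2^{-n}$. Write $r=d(u,v)\ge1$. Since $1-e^{-\beta_nr}\le\beta_nr\le C\gamma_nr$, we have
$$\frac{1-e^{-\gamma_n\rho(r)}}{\gamma_n}\le\frac{1-\tau_n(u,v)}{\gamma_n}\le Cr.\tag{4}$$

Now let $\rho(r)=r^\alpha$ with $0<\alpha\le1$, and use (2) with $w_n=1/(n^2\gamma_n)$. By (4), the sum is at most $2Cr$. For a lower bound, keep only the term $n=1+\lfloor\log_2r\rfloor$. For this $n$ we have $\gamma_nr^\alpha\le1$, and $1-e^{-s}\ge s/2$ on $[0,1]$. Hence
$$\frac{r^\alpha}{2(1+\log_2r)^2}\le\|\varphi_u-\varphi_v\|_{L^1(\mu)}\le2Cr.\tag{5}$$
For every $\alpha'<\alpha$, the left side is at least a positive constant times $r^{\alpha'}$. So $\alpha_1^*(G)\ge\alpha$. ∎

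## 5. Proof of Theorem C

Section 4 proved $(\mathrm E_\rho)\Rightarrow(\mathrm P_\rho)$. Conversely, assume $(\mathrm P_\rho)$ and take the percolations in (4), with their measures $m_n$ on the compact metrizable space $K$.

Choose $a_v>0$ with $\sum_va_v(1+d(o,v))<\infty$, and put $h=\sum_va_v|\varphi_v|$. This is a continuous function on $K$. By (1) and (4), each measure $\gamma_n^{-1}h\,m_n$ has total mass at most $C\sum_va_vd(o,v)$. So along a subsequence these measures converge weakly to a finite measure $\lambda$.

On the clopen set $\{\varphi_v\ne0\}$ we have $h\ge a_v$. Define $f_v=\varphi_v/h$ on this set and $f_v=0$ elsewhere. Then $f_v$ is continuous and $hf_v=\varphi_v$. Along the subsequence,
$$\|f_u-f_v\|_{L^1(\lambda)}=\lim_n\frac1{\gamma_n}\int|\varphi_u-\varphi_v|\,dm_n=\lim_n\frac{1-\tau_n(u,v)}{\gamma_n}.$$
Since $\gamma_n\to0$, inequality (4) shows that for $u\ne v$ this limit lies between $\rho(d(u,v))$ and $Cd(u,v)$. This is $(\mathrm E_\rho)$. ∎

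**Remark.** The percolations built in [1] also satisfy the FKG inequality. This is not part of Theorems A–C, and we do not claim it for ours. The exact ratio $\beta/\gamma=1/c$ for $1$-Lipschitz $f$, noted in [1], is recovered by a small change in Section 4. Use a Poisson$(\varepsilon)$ number of independent active copies of each $A_k$, instead of zero or one. The factors $1-\varepsilon s_k$ and $1-\varepsilon b_k$ then become $e^{-\varepsilon s_k}$ and $e^{-\varepsilon b_k}$, so $\beta=\varepsilon$ and $\gamma=c\varepsilon$.

## 6. A by-product: the equivariant exponent

Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, which acts on $G$ from the left, and let $o$ be the identity. The *equivariant* exponent $\alpha_1^\#(\Gamma)$ is defined like $\alpha_1^*(G)$, except that $f$ must be equivariant for some affine isometric action of $\Gamma$ on the $L^1$-space. Let $\alpha_{\rm inv}$ be the supremum in Theorem B when only percolations with $\Gamma$-invariant law are allowed.

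Mukherjee and Recke proved that
$$\alpha_1^\#(\Gamma)\le\alpha_{\rm inv}\le2\alpha_1^\#(\Gamma),$$
with equality on the left for amenable groups; see [2, Theorem 5.8], as quoted in [1, Section 5(B)]. They leave open there whether equality holds for all groups.

**Corollary D.** *For every finitely generated group, $\alpha_{\rm inv}\le\alpha_1^\#(\Gamma)$. Together with the first inequality above, this gives $\alpha_{\rm inv}=\alpha_1^\#(\Gamma)$.*

*Proof.* Run the proof of (5) with invariant percolations. Given the clusters, their colours are independent fair bits, whichever enumeration of $V$ was used. So each $m_n$, and hence $\mu$, is invariant under the shift $(gx)_v=x_{g^{-1}v}$.

Thus $(\pi(g)F)(x)=F(g^{-1}x)$ defines a representation of $\Gamma$ by linear isometries of $L^1(\mu)$. It satisfies $\pi(g)\varphi_v=\varphi_{gv}-\varphi_g$. It follows that
$$g\cdot F=\pi(g)F+\varphi_g$$
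is an affine isometric action with $g\cdot\varphi_v=\varphi_{gv}$. The embedding in (5) is therefore equivariant, and $\alpha_1^\#(\Gamma)\ge\alpha$. ∎
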